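\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\let\phi\varphi
\def\Cayley{\mathop{\mathrm{Cay}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof\ }}
  {\unskip\hfill$\Box$\par\bigskip}

\title{Highly arc-transitive digraphs -- a short proof of universal reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
DeVos, Mohar, and \v{S}\'{a}mal [Highly arc-transitive digraphs -- structure and
counterexamples, Combinatorica (2015)] proved that highly arc-transitive digraphs
with universal reachability relation exist in every composite degree. We give a
shorter proof by working with Cayley digraphs of a free product of two cyclic groups.
Universality follows from two identities in the group, and high arc-transitivity
from exchanging letters in words.
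\end{abstract}

\section{Introduction}

A digraph $D$ is given by its vertex set $V(D)$ and its arc set
$E(D)\subseteq V(D)\times V(D)$; loops are not allowed. The arc $(u,v)$ has
\emph{tail} $u$ and \emph{head} $v$. An \emph{$s$-arc} is a sequence of vertices
$(v_0,\dots,v_s)$ with $(v_{i-1},v_i)\in E(D)$ for $1\le i\le s$. A digraph with
positive in- and out-degrees is \emph{highly arc-transitive} if, for each $s\ge0$,
its automorphism group has a single orbit on the $s$-arcs.

Cameron, Praeger, and Wormald \cite{CPW} studied these digraphs by means of the
\emph{reachability relation}. Two arcs are in this relation if they lie on a common
walk that traverses its arcs alternately forwards and backwards. In other words,
reachability is the equivalence relation on $E(D)$ generated by having the same tail
or the same head. It is \emph{universal} if all arcs are equivalent. The covering
construction of \cite{CPW} deals with the case of more than one class, which leads
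to the following question, posed there.

\begin{question}\label{q:universal}
Can the reachability relation of a locally finite highly arc-transitive digraph
be universal?
\end{question}

Praeger \cite{Praeger} showed that it cannot if the in-degree differs from the
out-degree, and Malni\v{c} et al.\ \cite{MMMSTZ} showed that it cannot if the
degree is a prime. DeVos, Mohar, and \v{S}\'{a}mal \cite[Theorem~2.1]{DMS} then
found an example of every composite degree. Its vertices are the edges of a
biregular tree. To prove high arc-transitivity, they convert $s$-arcs into paths
of the tree and use the fact that an isomorphism between such paths extends to the
whole tree. To prove universality, they build alternating walks in two stages, one
for each side of the bipartition, the second stage relying on the first. They also
sketch a description by gluing bipartite graphs, from which universality can be
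read off.

In Section~\ref{universal} we prove their theorem in full. The examples turn out to
be isomorphic to theirs, and only the proof is new. It needs no tree, no extension
of partial isomorphisms, and no case analysis. The two stages of the reachability
argument are replaced by a one-line computation, and the automorphism between two
$s$-arcs is written down directly.

The tools are standard. The reachability classes of a Cayley digraph with connection
set $S$ are controlled by the subgroup generated by $SS^{-1}$. This observation is
familiar from the study of Hamiltonian cycles \cite{WG} and of reachability
relations \cite{MPSS}, and we prove the part that we use. Permuting the letters of a
word position by position is the usual way of producing automorphisms of rooted
trees. Earlier highly arc-transitive digraphs of a related tree-like kind, with
non-universal reachability relation, appear in \cite{GM,MMSZ}.

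\section{Cayley digraphs with universal reachability relation}
\label{universal}

For a group $\Gamma$ and a set $S\subseteq\Gamma\setminus\{1\}$, the \emph{Cayley
digraph} $\Cayley(\Gamma,S)$ has vertex set $\Gamma$ and arcs $(g,gx)$ for
$g\in\Gamma$ and $x\in S$. All its in- and out-degrees equal $|S|$, and left
multiplications are automorphisms.

The only result we quote is the normal form for free products
\cite[Section~IV.1]{LS}. Call the non-identity elements of two groups $A$ and $B$
\emph{letters}. Then each element of $A*B$ is uniquely a \emph{reduced word}, that
is, a possibly empty product of letters taken alternately from the two groups.

\begin{theorem}[DeVos, Mohar, and \v{S}\'{a}mal \cite{DMS}]\label{main}
Let $d\ge4$ be a composite integer. Then some highly arc-transitive digraph with
all in- and out-degrees equal to $d$ has universal reachability relation.
In particular, the answer to Question~\ref{q:universal} is yes.
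\end{theorem}

\begin{proof}
Write $d=pq$ with $p,q\ge2$. Let $A=\langle a\rangle$ and $B=\langle b\rangle$ be
cyclic groups of orders $p+1$ and $q+1$, and put
$$
  D=\Cayley(A*B,\,S),\qquad S=\{a^ib^j : 1\le i\le p,\ 1\le j\le q\}.
$$
All in- and out-degrees of $D$ equal $|S|=d$.

\medskip\noindent\emph{Reachability.}
Let $[g]$ be the class containing the arcs with tail $g$. For $x,y\in S$, the
vertices $g$ and $gxy^{-1}$ have the common out-neighbour $gx$, so
$[g]=[gxy^{-1}]$ for every $g$. The two elements
$$
  (a^2b)(ab)^{-1}=a \qquad\hbox{and}\qquad (ab^2)(ab)^{-1}=aba^{-1}
$$
have the form $xy^{-1}$ and generate $A*B$. Hence $[g]$ does not depend on $g$.

\medskip\noindent\emph{High arc-transitivity.}
After left multiplications, two given $s$-arcs both start at~$1$. They then consist
of the even-length prefixes of two reduced words $x_1\cdots x_{2s}$ and
$y_1\cdots y_{2s}$, where $x_i$ and $y_i$ lie in $A$ for odd $i$ and in $B$ for
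even~$i$. Let $\phi$ act on all reduced words by applying the transposition
$(x_i\ y_i)$ to the $i$-th letter, for each $i\le 2s$ with $x_i\ne y_i$. This is
a self-inverse permutation of $A*B$ taking the first $s$-arc to the second.

A left coset of $A$ is a set of reduced words $\{w,wa,\dots,wa^p\}$, where $w$
does not end in a letter of $A$, and $\phi$ maps it onto
$\{\phi(w),\phi(w)a,\dots,\phi(w)a^p\}$. So $\phi$ permutes the left cosets of $A$,
and likewise those of $B$. Since $(g,h)$ is an arc exactly when $gA=mA$ and $mB=hB$
for some $m\notin\{g,h\}$, the map $\phi$ is an automorphism of~$D$.
\end{proof}

\paragraph{Remark:}
To compare $D$ with the original example, view each $g\in A*B$ as an edge joining
the cosets $gA$ and $gB$. This gives the Bass--Serre tree of the free product
\cite[Section~I.4]{Serre}, with degrees $p+1$ and $q+1$. The description of the
arcs in the last sentence of the proof then becomes the definition of the digraph
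$G_{p+1,q+1}$ of \cite{DMS}. The proof does not use this identification.

The two halves of the proof use different features of the construction.
Universality uses only that $a$ and $b$ generate the group and that $S$ contains
$ab$, $a^2b$, and $ab^2$; this is the one place where $d$ has to be composite.
High arc-transitivity uses that the product is free, and holds for all $p,q\ge1$.

\end{document}
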